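\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Maximal Independent Sets In Connected Graphs With Few Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sagan and Vatter completed the determination of the largest number of maximal independent sets in a connected graph with $n$ vertices and at most $r$ cycles. We show that, with three exceptions, their formula persists when only triangles are counted, up to the point where the unrestricted maximum takes over. This follows from an exact solution, for all $n$ and all $t\ge1$, of the problem for connected graphs with at most $t$ vertex-disjoint triangles and at most a given number of copies of $K_4$. For $n\ge100$ we also find the extremal graphs and prove the connected analogue of a theorem of Palmer and Patk\'os on induced triangle matchings.
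\end{abstract}

\section{Introduction and preliminary lemmas}

Write $m(G)$ for the number of maximal independent sets of a finite simple graph $G$. Moon and Moser~\cite{mm} maximized $m(G)$ over graphs of given order. The connected problem was solved by F\"uredi~\cite{fur} for large order and by Griggs, Grinstead, and Guichard~\cite{ggg} in general. Goh, Koh, Sagan, and Vatter~\cite{gksv} and Sagan and Vatter~\cite{sv} then solved it when the number of cycles is bounded.

We replace that restriction by much weaker ones, which allow arbitrarily many long cycles. Let $\nu(G)$ be the largest number of vertex-disjoint triangles in $G$, and let $\tau(G)$ be the largest $t$ for which $tK_3$ is an induced subgraph. Thus $\tau(G)\le\nu(G)$. Section~\ref{s2} finds the maximum of $m(G)$ over connected graphs with $\nu(G)\le t$, for every order and every $t\ge1$. Section~\ref{s3} does the same for a bound on the number of triangles. Section~\ref{s4} treats $\tau(G)\le t$ and describes the extremal graphs; the results of that section are proved only for order at least $100$. No computer search is used.

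We first recall the earlier results. Congruences are modulo $2$. For integers $n$ and $t\ge0$, put
\[
\gamma(n,t):=\begin{cases}3^t\,2^{(n-3t)/2}&\text{if }n\equiv t,\\ 3^{t-1}2^{(n-3t+3)/2}&\text{if }n\not\equiv t.\end{cases}
\]
This is increasing in $n$ and nondecreasing in $t$. Form $K_s*H$ from the disjoint union $K_s\uplus H$ by joining one fixed vertex of $K_s$ to one vertex of maximum degree in each component of $H$. Let $L:=K_3*K_3$.

\begin{theorem}[\cite{ggg}]\label{ggg}
Let $n\ge6$ and $t=\lfloor n/3\rfloor$. Among connected graphs of order $n$, the maximum $c(n)$ of $m(G)$ is attained only by the following graph $C(n)$.
\[
\begin{array}{c|c|c}
n&C(n)&c(n)-\gamma(n-1,t)\\\hline
3t&K_3*(t-1)K_3&2^{t-1}\\
3t+1&K_4*(t-1)K_3&2^{t-1}\\
3t+2&K_4*(K_4\uplus(t-2)K_3)&3\cdot2^{t-2}
\end{array}
\]
\end{theorem}

For $n\ge3r\ge3$, let $C(n,r)$ be the graph of order $n$ of the form $K_3*((r-1)K_3\uplus jK_2)$ or $K_1*(rK_3\uplus jK_2)$. Then $c(n,r):=m(C(n,r))$ is $\gamma(n-1,r)+2^{r-1}$ if $n\equiv r$, and $\gamma(n-1,r)$ otherwise.

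\begin{theorem}[\cite{gksv,sv}]\label{sv}
Let $n\ge6$ and $r\ge1$, where $r$ is less than the number of cycles of $C(n)$. The maximum of $m(G)$ over connected graphs of order $n$ with at most $r$ cycles is $c(n,\min\{r,\lfloor n/3\rfloor\})$.
\end{theorem}

Hujter and Tuza~\cite{ht} solved the problem for triangle-free graphs. We need one case of their theorem: a triangle-free graph of order $7$ has $m(G)\le10$, with equality only for $C_5\uplus K_2$. Chang and Jou~\cite{cj} settled connected triangle-free graphs of order at least $22$. Sharpening a stability theorem of Kahn and Park~\cite{kp}, Palmer and Patk\'os~\cite{pp} proved that a graph of order $n$ with $\tau(G)\le t$ has $m(G)\le\gamma(n,t)$. This is attained, by a disjoint union of cliques, whenever $1\le t\le n/3$.

The next facts are standard; see~\cite{gksv,sv}. A vertex \emph{dominates} a set if it is adjacent to every member. An \emph{endblock} is a block containing at most one cutvertex.

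\begin{proposition}\label{basic}
\begin{enumerate}
\item[(1)] We have $m(G)\le m(G-v)+m(G-N[v])$, and $m(H)\le m(G)$ for every induced subgraph $H$.
\item[(2)] If $N[u]$ is a clique, then $m(G)=\sum_{v\in N[u]}m(G-N[v])$.
\item[(3)] A connected graph with a cutvertex has an endblock whose cutvertex lies in at most one non-endblock.
\end{enumerate}
\end{proposition}

Suppose that $G-z$ has components $H_i$. Let $a_i$ count the maximal independent sets of $H_i$ that miss $N(z)$, and let $b_i=m(H_i-N(z))$. Sorting the sets by whether they contain $z$ gives
\begin{equation}\label{hub}
m(G)=m(G-z)+\prod b_i-\prod a_i.
\end{equation}
If $H_i$ is complete, then $a_i=b_i=|H_i-N(z)|$, unless $z$ dominates $H_i$, when $a_i=0$ and $b_i=1$.

We need a refinement of the Palmer--Patk\'os bound. Put $W(n,t):=3^t2^{(n-3t)/2}$ and $\sigma:=2\sqrt2/3$, so that $W(n,t-1)=\sigma W(n,t)$. For $G$ of order $n$ let $w(G):=m(G)/W(n,\tau(G))$. This is multiplicative over components, and
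\begin{equation}\label{w}
w(G)\le2^{-1/2}w(G-v)+2^{-(\deg v+1)/2}w(G-N[v]).
\end{equation}
Paths and cycles satisfy the recurrence $m_n=m_{n-2}+m_{n-3}$ (see~\cite{fur}). For orders $4,5,6$ the values are $3,4,5$ and $2,5,5$ respectively. So for order $n\ge4$ they have $m\le5^{n/5}$, and hence $w\le0.976^n$.

\begin{lemma}\label{tight}
\begin{enumerate}
\item[(1)] We have $w(K_2)=w(K_3)=1$ and $w(K_4)=w(L)=\sigma$. Every other connected graph has $w\le11/12$.
\item[(2)] Let $H$ have order $N$ and $\tau(H)\le t$. Then either $m(H)\le0.973\,\gamma(N,t)$ or $m(H)=\gamma(N,t)$. In the second case we call $H$ \emph{tight}. A tight graph is $tK_3\uplus jK_2$ if $N\equiv t$. If $N\not\equiv t$, it is $(t-1)K_3\uplus jK_2$ with at most one further component, which is $K_4$ or $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use induction on the order, and let $v$ have maximum degree. Degree at most $2$ is covered by the preceding remark and inspection of $K_1$ and $P_3$. If $\deg v\ge4$, then \eqref{w} gives $w(G)<0.89$.

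Let $\deg v=3$ and $t=\tau(G)$. Unless $G-v=tK_3\uplus jK_2$, induction gives $m(G-v)\le\sigma W(n-1,t)$, and so $w(G)\le\frac23+\frac14$. In the remaining case, if $v$ dominates no component then $w(G)=2^{-1/2}$ by \eqref{hub}. Otherwise $G$ is $K_4$, $L$, or $K_3*K_2$, and the last has $w=5/6$.

For (2), write $m(H)=W(N,t)\sigma^{t-\tau(H)}\prod w(K)$, with $K$ running over the components. Either some factor $w(K)$ is at most $11/12<0.973\sigma$, or $m(H)=W(N,t)\sigma^i$ with $i\equiv N-t$. Finally, $\gamma(N,t)$ is the value of this last expression at $i=0$ or $1$.
\end{proof}

If $H$ is tight and also $\nu(H)\le t$, then $L$ cannot occur. So every component of $H$ is a clique with at least two vertices.

\section{Disjoint triangles}\label{s2}

For $t\ge1$, $n\ge3t$ and $k\in\{0,1,2\}$, define $f_k(n,t):=\gamma(n-1,t)+\alpha_k(n,t)$. Here $\alpha_k(n,t)$ is given by the table below, and is increased by $1$ at the exceptional pairs.
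\[
\begin{array}{c|c|c|l}
k&n\not\equiv t&n\equiv t&\text{exceptional pairs }(n,t)\\\hline
0&0&2^{t-1}&(6,1),(8,1),(7,2),(9,2),(10,3)\\
1&2^{t-1}&2^{t-1}&(9,1),(12,2)\\
2&2^{t-1}&3\cdot2^{t-2}&(9,1)
\end{array}
\]
When $t=1$ or $n=3t$, the entry $3\cdot2^{t-2}$ is replaced by $2^{t-1}$.

For the induction we also put $f_k(n,0):=\lceil\gamma(n-1,0)\rceil$, increased by $1$ at the exceptional pairs $(5,0)$ and $(8,0)$, and $\alpha_k(n,0):=f_k(n,0)-\gamma(n-1,0)$. All values of $f_k$ are integers. We have $\alpha_k(n,0)\le4/3$, and $\alpha_k(n,t)\le2^t$ for $t\ge1$. The first values are as follows.
\[
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
f_k(n,0)&1&2&2&3&5&6&8&12&16&22&32&43\\
f_0(n,1)&&&3&3&5&7&9&13&17&24&33&48\\
f_1(n,1)=f_2(n,1)&&&3&4&5&7&9&13&18&25&33&49\\
f_0(n,2)&&&&&&8&10&14&19&26&36&50\\
f_1(n,2)&&&&&&8&11&14&20&26&38&51\\
f_2(n,2)&&&&&&8&11&15&20&27&38&51
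\end{array}
\]
The function $f_k(n,t)$ is nondecreasing in $k$. It is also nondecreasing in $t$, as one sees from the fact that $\gamma(n-1,t-1)/\gamma(n-1,t)$ is $1$ if $n\equiv t$ and $8/9$ otherwise.

\begin{theorem}\label{main}
Let $G$ be a connected graph of order $n$ with $\nu(G)\le t\le n/3$. Then $m(G)\le f_2(n,t)$. If $G$ contains at most $k\le1$ copies of $K_4$, then $m(G)\le f_k(n,t)$. All three bounds are attained whenever $t\ge1$.
\end{theorem}

By \eqref{hub}, the three entries $0$, $2^{t-1}$, $3\cdot2^{t-2}$ of the first table are attained by $C(n,t)$ and the graphs
\[
K_4*((t-1)K_3\uplus jK_2),\qquad K_4*(K_4\uplus(t-2)K_3\uplus jK_2).
\]
The exceptional values for $k\ge1$ are attained by $K_4*C_5$ and $K_4*(K_3\uplus C_5)$.

For $k=0$, start with $C_5$ and replace none, one, or two nonadjacent vertices by pairs of adjacent twins. The resulting graphs have $m=5,7,10$; the last is the Moser spindle. They have vertices $z$ whose deletion leaves $m=3,5,8$ respectively. Joining a new triangle to $z$ by one edge gives $m=13,19,28$. This proves sharpness.

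We isolate the arithmetic needed for the upper bound. Fix $k$, drop it from the notation, and write
\[
d:=n-3t,\qquad M:=\gamma(n-1,t),\qquad F:=f(n,t).
\]
Read $f(3t-1,t)$ as $f(3t-1,t-1)$. We use the following ratios throughout.
\[
\begin{array}{c|cccccc|cccc}
&\multicolumn{6}{c|}{\gamma(n-j,t)/M}&\multicolumn{4}{c}{\gamma(n-j,t-1)/M}\\
j&2&3&4&5&6&7&2&3&4&5\\\hline
n\not\equiv t&2/3&1/2&1/3&1/4&1/6&1/8&2/3&4/9&1/3&2/9\\
n\equiv t&3/4&1/2&3/8&1/4&3/16&1/8&2/3&1/2&1/3&1/4
\end{array}
\]

\begin{lemma}\label{arith}
Let $n\ge6$ and $d\ge1$. Each of the following is less than $F+1$:
\begin{enumerate}
\item[(A)] $f(n-1,t)+\gamma(n-5,t)$, unless $(n,t,k)=(13,4,0)$;
\item[(B)] $f(n-3,t)+\gamma(n-4,t)+\gamma(n-5,t)$, if $d\ge2$;
\item[(C)] $f(n-1,t-1)+\gamma(n-4,t-1)$, if $t\ge1$;
\item[(D)] $2f(n-3,t)+f(n-5,t)$, if $d\ge5$;
\item[(E)] $2f(n-3,t)+\gamma(n-6,t)$, if $d\ge3$.
\end{enumerate}
Moreover,
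\begin{enumerate}
\item[(F)] $f(n-2,t)+M/2\le F+1$ if $d\ge2$, and $f(n-4,t)+3M/4\le F+1$ if $d\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $j=1$ for (A), and $j=3$ for (B) with $d\ge3$. If $n\equiv t$, the quantity is $M+\alpha(n-j,t)$, and $\alpha(n-j,t)<\alpha(n,t)+1$. If $n\not\equiv t$, it is $\frac{11}{12}M+\alpha(n-j,t)$. Here $\alpha(n-j,t)-\alpha(n,t)-1$ is at most $1/3$ for $t\le1$ and at most $2^{t-1}-1$ for $t\ge2$. This is less than $M/12$ unless $d=1$ and $2\le t\le4$. For $d=1$ only $k=0$ needs attention, and at $(7,2)$ and $(10,3)$ the quantity is $10.25$ and $28.75$. For $d=2$, (B) equals $\frac{23}{24}M+\alpha(n-3,t-1)\le F$.

The quantity (C) is $M+\alpha(n-1,t-1)$. If $k=0$ and $n\not\equiv t$, note that $(n,t)$ is exceptional whenever $(n-1,t-1)$ is. Otherwise $\alpha(n-1,t-1)<2^{t-1}+1\le\alpha(n,t)+1$.

For $n\le12$, (D) is read from the table of values. For $n\ge13$ let $A=2\alpha(n-3,t)+\alpha(n-5,t)$. If $n\equiv t$, the quantity is $\frac{15}{16}M+A$, where $A-\alpha(n,t)\le2^t$ and $M\ge16\cdot2^t$. If $n\not\equiv t$, it is $\frac56M+A$, where $A-\alpha(n,t)<2^{t+1}+1$ and $M\ge13\cdot2^t$.

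For $d\ge5$, (E) follows from (D). For $d=3$ it equals $M+2^t-3^{t-1}$, and $(6,1)$ and $(9,2)$ have $\alpha\ge1$. For $d=4$ it is at most $M+2^t-3^{t-1}/2<M+2^{t-1}+1$.

Finally, $\alpha(n-j,t)\le\alpha(n,t)+1$ for even $j\le d$. This gives (F), except for its second part when $d=3$. That part says $\alpha(3t-1,t-1)\le3^{t-2}/2+\alpha(n,t)+1$, which holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As in~\cite{gksv,sv} we analyze an endblock, but we do not use ear decompositions. Choose a counterexample $G$ of least order, and then with fewest edges. By monotonicity we may take $t=\nu(G)$, and let $k$ be the number of copies of $K_4$, truncated at $2$. Thus $m(G)\ge F+1$. Lemma~\ref{tight} disposes of $n\le5$, and Theorem~\ref{ggg} disposes of $d\le k$. So $n\ge6$ and $d\ge k+1$.

The theorem for smaller orders has the following consequence.

\begin{lemma}\label{second}
Let $H$ have order $N<n$ and $\nu(H)\le s$.
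\begin{enumerate}
\item[(1)] If $m(H)<\gamma(N,s)$, then $m(H)\le\frac{15}{16}\gamma(N,s)$. If also $N\equiv s$, then $m(H)\le\frac89\gamma(N,s)$.
\item[(2)] If $N\equiv s$ and some vertex of degree at least $2$ lies in no triangle, then $m(H)\le\frac56\gamma(N,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a component $K$ let $\rho(K)=m(K)/\gamma(|K|,\nu(K))$, and call $K$ odd if $|K|\not\equiv\nu(K)$. We have $\rho=1$ for $K_2,K_3,K_4$. For any other $K$, the bound $f_2$ (or $m(K)\le3$ if $|K|=4$) gives the following. If $K$ is odd then $\rho\le15/16$. If not, then $\rho\le5/6$, except that $\rho\le8/9$ when $(|K|,\nu(K))=(6,2)$.

Let $i$ be $s-\nu(H)$ plus the number of odd components. Then $i\equiv N-s$ and
\[
m(H)=\gamma(N,s)\,(8/9)^{\lfloor i/2\rfloor}\prod\rho(K).
\]
If $N\equiv s$, an odd component forces $i\ge2$. Both parts follow, since $\frac89\cdot\frac{15}{16}=\frac56$.
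\end{proof}

\noindent\textbf{Step 1.} \emph{We have $m(G-z)<M$ for every vertex $z$.}

Otherwise $G-z$ is tight. By \eqref{hub}, $m(G)=M$ unless $z$ dominates a component, in which case $m(G)=M+\prod b_i$. If $G-z=(t-1)K_3\uplus jK_2$, then $n\equiv t$ and $\prod b_i\le2^{t-1}$.

In the other cases $\nu(G-z)=t$, so $z$ dominates no $K_2$. If $G-z=tK_3\uplus jK_2$, then a triangle is dominated, so $k\ge1$ and $\prod b_i\le2^{t-1}$. If $G-z$ has a component $K_4$, then $n\equiv t$. Either this $K_4$ is dominated and $\prod b_i\le2^{t-1}$, or a triangle is dominated, $k=2$, $t\ge2$, and $\prod b_i\le3\cdot2^{t-2}$. In every case $m(G)\le F$, a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{(a) Every non-cutvertex has degree at most $3$. (b) No two vertices have the same open neighborhood. (c) If $X$ is a union of components of $G-y$ and $y$ dominates $X$, then $X$ is a clique.}

Part (a) follows from Proposition~\ref{basic}(1) and (A). For $(n,t,k)=(13,4,0)$ use instead $f_0(12,4)+\gamma(8,2)=80<F$. For (b), deleting one of the two vertices changes neither $m$ nor connectedness, and $f(n-1,t)\le F$.

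For (c), suppose $X$ is not a clique. By (b) it contains an edge, so some $u\in X$ has both a neighbor and a non-neighbor in $X$. Delete the edge $yu$; the graph stays connected. Maximal independent sets that avoid $y$ stay maximal, and those that contain $y$ become maximal on adding $u$. So $m$ does not decrease, contrary to the choice of $G$.

\medskip\noindent\textbf{Step 3.} \emph{Some endblock is not complete.}

Suppose all are complete. By Step 2(a), $G$ is not itself complete, so it has a cutvertex. Take an endblock $B$ as in Proposition~\ref{basic}(3), with cutvertex $y$. By Step 2, $|B|\le4$ and $y$ lies in no other endblock. Hence $D=G-B$ is connected, and
\[
m(G)=(|B|-1)\,m(D)+m(D-N(y)).
\]
If $y$ has a single neighbor $z$ in $D$, then $|B|\,m(D-N(y))=m(G-z)<M$. If it has more, then $D-N(y)$ has at most $n-|B|-2$ vertices, and the table of ratios gives the same inequality. (Here $\nu(D)\le t-1$ if $|B|\ge3$.) So $m(D-N(y))<M/|B|$.

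\emph{Case $|B|=2$.} For $d\ge2$ apply (F). If $d=1$, then $k=0$, $t\ge2$, and $y$ lies in a triangle. So
\[
m(G)\le f(n-2,t-1)+\gamma(n-4,t)=\tfrac79M+2^{t-2}\le M.
\]

\emph{Case $|B|=3$.} Here $m(G)<M+2\alpha(n-3,t-1)$, which suffices unless $(n-3,t-1)$ is exceptional. In that event use Lemma~\ref{second}(1), which bounds $m(D-N(y))$ by $\frac8{27}M$ if $n\not\equiv t$ and by $\frac5{16}M$ if $n\equiv t$. This gives the following bounds, none of which exceeds $F$.
\[
\begin{array}{c|cccccccc}
(n,t)&(8,1)&(9,2)&(10,3)&(11,2)&(12,3)&(13,4)&(12,2)&(15,3)\\
k&\text{any}&0&0&0&0&0&1,2&1\\\hline
m(G)\le&13&19&28&36&54&80&51&147
\end{array}
\]
Only $(11,1)$ remains, where $F=33$. There $m(G)\ge34$ forces $m(D)=12$ and $m(D-N(y))=10$. So $y$ has one neighbor $z$ in the triangle-free graph $D$, and $D-z=C_5\uplus K_2$ by the Hujter--Tuza theorem. Now $z$ has one neighbor in $K_2$, and one neighbor or two nonadjacent neighbors in $C_5$. Then \eqref{hub} gives $m(D)=10$, a contradiction.

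\emph{Case $|B|=4$.} Here $k\ge1$. First let $n\equiv t$. If $k=2$ and $t\ge2$, then $m(G)<M+3\cdot2^{t-2}=F$. Otherwise $D$ is $K_4$-free, and $m(G)<M+3\alpha_0(n-4,t-1)$. This last $\alpha_0$ is $0$ or $1$, and when it is $1$ we have $\alpha(n,t)\ge2$. So $m(G)<F+1$.

Now let $n\not\equiv t$. Then $M\ge2\cdot3^t$ and $m(G)\le\frac89M+3\alpha_2(n-4,t-1)$, so it suffices that
\[
3\alpha_2(n-4,t-1)<M/9+2^{t-1}+1.
\]
For $t\ge3$ this follows from $5\cdot2^{t-3}\le2\cdot3^{t-2}$. For $t\le2$ the left side is at most $t+1$, apart from the values $4$ at $(12,1)$ and $6$ at $(13,2)$, where $M=48$ and $72$. This finishes Step 3.

\medskip
Fix a non-complete endblock $B$. It is $2$-connected. Call a vertex of $B$ \emph{inner} if it is not a cutvertex of $G$. Inner vertices have degree $2$ or $3$, and at most one vertex of $B$ is not inner.

\medskip\noindent\textbf{Step 4.} \emph{No triangle consists of inner vertices.}

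Suppose $uvw$ does. If one of its edges lies in a second triangle, label so that this edge is $uv$. Otherwise label so that $\deg u=3$, which is possible as $B\ne K_3$. Since $B\ne K_4$, every triangle containing $v$ or $w$ contains $u$. Hence $\nu(G-u)\le t-1$. Proposition~\ref{basic}(1) at $u$, together with (C), gives a contradiction.

It follows that a family of disjoint triangles covers at most one of any set of pairwise nonadjacent inner vertices. This supplies the lower bounds on $d$ used below.

\medskip\noindent\textbf{Step 5.} \emph{No two adjacent inner vertices both have degree $2$.}

Suppose $puvq$ is a path in which $u$ and $v$ are inner vertices of degree $2$; here $p\ne q$ as $B\ne K_3$. Then $d\ge2$. With $H=G-u-v$ we have
\[
m(G)=m(H-p)+m(H-q)+R,
\]
where $R=0$ if $p,q$ are adjacent and $R\le m(G-N[p]-N[q])$ otherwise. If $p$ is inner then $H-p$ is connected, and likewise for $q$. We may assume $p$ is inner. If $p,q$ are adjacent, then $m(G)\le f(n-3,t)+M/2$ and (B) applies. So assume they are not.

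Suppose $q$ is inner, so that $d\ge3$. If $|N[p]\cup N[q]|\ge6$, apply (E). Otherwise $B$ is a $5$-cycle $puvqx$, with $x$ a cutvertex. If $x$ has one neighbor outside $B$, then $d\ge5$, the graph $G-B$ is connected, and (D) applies. If it has more, Proposition~\ref{basic}(1) at $x$ gives $m(G)\le3\gamma(n-5,t)+2\gamma(n-7,t)=M$.

Suppose $q$ is the cutvertex. If $\deg p=2$, then the pair $p,u$ lies between two inner vertices, a situation already excluded. So $\deg p=3$ and $|N[p]\cup N[q]|\ge7$, whence $R\le M/8$. Also $m(H-q)\le M/2$. When $n\not\equiv t$ this improves to $5M/12$ by Lemma~\ref{second}(2), since $p$ lies in no triangle. In both parities $m(H-q)+R\le\gamma(n-4,t)+\gamma(n-5,t)$, and (B) applies.

\medskip\noindent\textbf{Step 6.} \emph{The final contradiction.}

Let $x$ be the cutvertex in $B$, or any vertex if $G=B$. By Step 2, $x$ has a non-neighbor in $B$. We use a standard device from structural graph theory. Let $D$ be maximal among the connected sets that contain $x$ and $V(G)\setminus B$ and satisfy $N[D]\ne V(G)$. Put $S=N[D]\setminus D$ and $X=V(G)\setminus N[D]$.

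By maximality, each vertex of $S$ dominates $X$. All vertices of $S\cup X$ are inner, so $|S|\ge2$, and both $S$ and $X$ are independent by Step 4. By Step 2(b), $X$ is a single vertex $v$. Thus $N(v)=S$, and $G-N[v]=D$ is connected.

Write $S=\{s_1,s_2\}$ or $\{s_1,s_2,s_3\}$, and note that $d\ge|S|$. Let $N_i$ count the maximal independent sets that contain $s_i$ but no $s_j$ with $j<i$. Then $m(G)=m(D)+\sum N_i$.

If $|S|=2$, both $s_i$ have degree $3$ by Step 5. So $N_1\le\gamma(n-4,t)$ and $N_2\le\gamma(n-5,t)$, and (B) applies.

Let $|S|=3$. By (F) it is enough to show that $N_1+N_2+N_3<3M/4$. We use the following observation. If every maximal independent set of a disjoint union of cliques meets a set $A$, then $A$ contains a component.

Suppose some vertex of $S$, say $s_1$, has degree $2$, and let $a$ be its neighbor in $D$. Then $N_1\le\gamma(n-3,t)=M/2$. By Step 5, $\deg a\ge3$. The sets counted by $N_2+N_3$ contain $a$. They give distinct maximal independent sets of $G-N[a]-v$ that meet the independent set $\{s_2,s_3\}$. By Lemma~\ref{tight} and the observation, $N_2+N_3<\gamma(n-5,t)=M/4$, as required.

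Otherwise the sets $A_i=N(s_i)\cap D$ are three distinct pairs, and
\[
N_1\le\gamma(n-4,t),\qquad N_2\le\gamma(n-5,t),\qquad N_3<\gamma(n-6,t).
\]
To see that the last inequality is strict, note that $N_3$ counts maximal independent sets of $G-N[s_3]-s_1-s_2$ that meet both $A_1$ and $A_2$. Equality would make $A_1$ and $A_2$ distinct components of this graph. One of them would then form a triangle of inner vertices with $s_1$ or $s_2$.

For $n\not\equiv t$ the three bounds add up to $3M/4$. For $n\equiv t$ they add up to $13M/16$, and we save $M/16$ as follows. If two of the pairs meet, label them $A_1,A_2$ and let $A_1\setminus A_2=\{a\}$. The sets counted by $N_2$ contain $a$, so
\[
N_2\le m(G-N[s_2]-N[a])\le\gamma(n-6,t)=3M/16.
\]
If the pairs are disjoint, label so that $x\notin A_2$. Then $s_2$ lies in no triangle and has degree $2$ in $G-N[s_1]$. Lemma~\ref{second}(2) gives $N_1\le5M/16$. This completes the proof.
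\end{proof}

\section{The gap for triangles}\label{s3}

Let $r_0:=\lfloor n/3\rfloor$. The graph $C(n)$ has $r_1:=r_0+3(n-3r_0)$ triangles.

\begin{theorem}\label{triangles}
Let $n\ge6$ and $r\ge1$. The maximum of $m(G)$ over connected graphs of order $n$ with at most $r$ triangles is
\[
c(n,\min\{r,r_0\})\ \text{ if }r<r_1,\qquad c(n)\ \text{ if }r\ge r_1,
\]
except that for $(n,r)=(8,1),(7,4),(10,5)$ it is $13,10,28$ respectively.

For $n\ge11$ the same formula holds if triangles are replaced by the cyclomatic number $|E|-|V|+1$, with $r_1=r_0+2(n-3r_0)$, or by cycles, with $r_1=r_0+6(n-3r_0)$.
\end{theorem}

The last assertion recovers Theorem~\ref{sv} for $n\ge11$. To handle the smaller orders for triangles we need one more lemma.

\begin{lemma}\label{small}
Let $G$ be connected and $K_4$-free, with order $n$, $\nu(G)=t$, and $m(G)>\gamma(n-1,t)$. If $(n,t)$ is $(6,1)$ or $(9,2)$, then $G$ has at least $t+1$ triangles. If $(n,t)$ is $(7,2)$ or $(10,3)$, then it has at least $t+2$.
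\end{lemma}
\begin{proof}
Take a counterexample of least order, and then with fewest edges. Then $m(G)=M+1$. In all four cases $f_0(n,t-1)\le M$, so deleting any edge other than a bridge lowers $m$. Repeat the proof of Theorem~\ref{main} with $M$ in place of $F$. Every estimate there gives $m(G)<M+1$, apart from the following four.

\emph{Step 2(a), for $(7,2)$ and $(10,3)$.} Let $v$ be the non-cutvertex of degree at least $4$. Equality forces $G-v=C(n-1)$, which is covered by its $t$ triangles. For $n=10$ it also forces $G-N[v]=K_3\uplus K_2$. So the neighbors of $v$ lie in two of the triangles. As $G$ is $K_4$-free, there are two in each, and $G$ has at least $t+2$ triangles.

\emph{Step 3 with $|B|=3$, for $(9,2)$ and $(10,3)$.} We need $m(D)>\gamma(n-4,t-1)$. The lemma then applies to $D$, and $B$ is one more triangle.

\emph{The use of (E), for $(6,1)$ and $(9,2)$.} Equality forces $m(H-p)=m(H-q)=f(3t,t)$, so each of these graphs is covered by $t$ disjoint triangles. Those in $H-q$, together with one through $q$, make $t+1$.

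\emph{Step 4.} Equality forces $m(G-u)=f_0(n-1,t-1)$, and $G-N[u]$ is tight with $m=M/3$. For $(6,1),(9,2),(7,2),(10,3)$, the table of values and minimality show that $G-u$ has at least $0,1,2,3$ triangles respectively. So we are done if $u$ lies in two triangles. Assume then that no edge of $uvw$ lies in a second triangle. Put $H=G-\{u,v,w\}$, and let $u'$ be the neighbor of $u$ in $H$.

If $v$ or $w$, say $w$, has degree $2$, then Proposition~\ref{basic} gives
\[
m(G)=m(H)+m(H-u')+m(G-N[v])\le2m(H)+m(G-N[v])=m(G-uu'),
\]
which is impossible. So $u,v,w$ have distinct neighbors $u',v',w'$ in $H$. By symmetry $H-u'$, $H-v'$ and $H-w'$ are all tight. Exactly $M$ maximal independent sets meet the triangle, so one more contains $u',v',w'$. These three vertices are therefore pairwise nonadjacent.

The clique containing $w'$ in $H-u'$ does not contain $v'$. It contains a neighbor of $u'$, since $w$ is not a cutvertex. Then $u'$ and $w'$ are nonadjacent vertices in one component of $H-v'$, a contradiction.
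\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangles}]
The lower bounds come from $C(n,\min\{r,r_0\})$, $C(n)$, and the examples after Theorem~\ref{main}. For $r\ge r_1$ the upper bound is Theorem~\ref{ggg}. So let $r<r_1$ and $s=\min\{r,r_0\}$. Let $t=\nu(G)$, and let $k$ be the number of copies of $K_4$, truncated at $2$. Put $\delta=3,2,6$ for the three parameters respectively.

We claim that $r\ge t+\delta k$. For $K_4$ the three parameters are $4,3,7$, and it contains at most one of $t$ given disjoint triangles. For the union of two copies of $K_4$ they are at least $8,6,14$, with at most two of the triangles inside. The exception is when the copies share a triangle; then they are at least $7,5,13$, with at most one inside. Every remaining triangle adds at least $1$ to each parameter, which proves the claim.

If $k=0$, then $m(G)\le f_0(n,s)$, and this equals $c(n,s)$ unless $(n,s)$ is exceptional. The exceptional pairs have $n\le10$. For these, Lemma~\ref{small} and $f_0(n,s-1)\le c(n,s)$ leave only the three stated exceptions.

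Let $k\ge1$. If $t\le s-2$, then $n\ge3t+6$, so $\alpha_2(n,t)\le2^t\le\gamma(n-1,t)/8$. Hence
\[
f_2(n,t)\le\gamma(n-1,t+2)\le c(n,s).
\]
Otherwise $r\ge t+2>s$, so $s=r_0$ and $n>3r_0$. If $t=r_0-1$, then
\[
f_2(3t+4,t)\le3^{t+1}=c(3t+4,r_0),\qquad f_2(3t+5,t)=4\cdot3^t+2^{t-1}<c(3t+5,r_0).
\]
If $t=r_0$, then $t+\delta k<r_1$ forces $k=1$ and $n=3r_0+2$, and $f_1(n,r_0)=c(n,r_0)$.
\end{proof}

\section{Induced triangles and the extremal graphs}\label{s4}

Deleting an edge can increase $\tau$, so the method of Section~\ref{s2} does not apply to this parameter. Instead we delete a vertex of large degree and use the stability in Lemma~\ref{tight}, in the spirit of~\cite{cj}.

\begin{theorem}\label{structure}
Let $G$ be a connected graph of order $n\ge100$ with $\tau(G)\le t$ and $m(G)\ge\gamma(n-1,t)$. If $z$ is a vertex of maximum degree, then $G-z$ is tight.
\end{theorem}
\begin{proof}
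Let $\lambda=1.0042$. We claim that a graph $H$ with $N$ vertices, $q$ components, and maximum degree $\Delta\le10$ has $w(H)\le\lambda^{3q-N}$. Use induction on $N$; we may assume $H$ is connected. For $\Delta\le2$, the claim follows from $w\le1$ when $N\le3$ and from $w\le0.976^N$ otherwise.

Let $\deg v=\Delta\ge3$. Then $H-v$ has at most $\Delta$ components, and $H-N[v]$ has at most $\Delta(\Delta-1)$. By \eqref{w} it suffices that
\[
2^{-1/2}\lambda^{3\Delta-2}+2^{-(\Delta+1)/2}\lambda^{3\Delta^2-2\Delta-2}\le1.
\]
The two terms are at most $0.7282$ and $0.2708$ for $\Delta=3$, at most $0.74$ and $0.21$ for $\Delta=4$, and at most $0.80$ and $0.17$ for $5\le\Delta\le10$. This proves the claim.

Our hypothesis gives $w(G)\ge2/3>\lambda^{-97}$, so $\deg z\ge11$. If $G-z$ were not tight, Lemma~\ref{tight} would give
\[
m(G)\le0.973\,\gamma(n-1,t)+\gamma(n-12,t)\le\left(0.973+\tfrac3{128}\right)\gamma(n-1,t)<\gamma(n-1,t).\qedhere
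\]
\end{proof}

For $n\ge100$ and $t\ge1$, the extremal graphs in Theorem~\ref{main} are therefore those that give equality in Step 1. Each has a vertex $z$ as follows, where $z$ has exactly one neighbor in every component not otherwise mentioned.
\begin{itemize}
\item If $n\not\equiv t$, then $G-z=tK_3\uplus jK_2$. For $k=0$, the vertex $z$ has one or two neighbors in each triangle. For $k\ge1$, it dominates exactly one triangle.
\item If $n\equiv t$ and $\alpha_k(n,t)=2^{t-1}$, then $G-z=(t-1)K_3\uplus jK_2$ and $z$ dominates one or more copies of $K_2$. For $k=2$ and $t=1$ there is also $K_5*jK_2$.
\item If $n\equiv t$ and $\alpha_k(n,t)=3\cdot2^{t-2}$, then $G-z=K_4\uplus(t-1)K_3\uplus jK_2$ and $z$ dominates exactly one component $K_3$.
\end{itemize}

We finish with the connected form of the Palmer--Patk\'os theorem. For $n\le3t+2$ the condition $\tau(G)\le t$ is automatic and Theorem~\ref{ggg} applies, while $t=0$ is the case treated in~\cite{cj}.

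\begin{theorem}\label{induced}
Let $t\ge1$ and $n\ge\max\{100,3t+3\}$. The maximum of $m(G)$ over connected graphs of order $n$ with no induced $(t+1)K_3$ is
\[
\gamma(n-1,t)+\begin{cases}
2^t&\text{if }n\not\equiv t,\\
3\cdot2^{t-1}&\text{if }n=3t+4,\\
3\cdot2^t&\text{if }n\equiv t,\ n\ge3t+6,\ t\ge2,\\
4&\text{if }n\equiv t,\ t=1.
\end{cases}
\]
\end{theorem}
\begin{proof}
By \eqref{hub}, the first three values are attained by
\[
K_3*(tK_3\uplus jK_2),\qquad K_3*(K_4\uplus(t-1)K_3),\qquad K_3*(L\uplus(t-1)K_3\uplus jK_2).
\]
For the fourth, take the third graph with $t=1$ and join its central vertex to both vertices of degree $3$ in $L$. All these graphs have $\tau=t$.

By Theorem~\ref{structure}, an extremal graph has a vertex $z$ for which $G-z$ is tight. It remains to bound $\prod b_i-\prod a_i$ in \eqref{hub}. For components $K_2,K_3,K_4,L$ we have $b_i\le1,2,3,6$ respectively. By Lemma~\ref{tight} this proves the first and third bounds. It also proves the other two, unless $L$ is a component.

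So suppose $H_1=L$. Theorem~\ref{ggg}, applied to the seven vertices of $L$ and $z$, gives $b_1-a_1\le c(7)-8=3$. If $z$ dominates no other component, then $\prod b_i-\prod a_i\le3\cdot2^{t-1}$, which is enough in both cases.

Now let $z$ dominate another component. If $n=3t+4$, that component is a triangle, so $\prod b_i\le6\cdot2^{t-2}$. If $t=1$, it is a $K_2$. Since $G$ has no induced $2K_3$, the vertex $z$ then has a neighbor in both triangles of $L$, and so $\prod b_i=b_1\le4$.
\end{proof}

Some lower bound on $n$ is necessary in Theorem~\ref{induced}. The graph $K_3*(2L\uplus K_3)$ has $n=18$, $\tau=3$, and $456$ maximal independent sets, while the formula gives $440$. We have not found the least admissible threshold, nor the maxima under the condition $\tau(G)\le t$ at the finitely many pairs that remain.

\end{document}
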